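\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\lT}{\widetilde{\mathcal{T}}}
\newcommand{\lI}{\widetilde{\mathbf{I}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\qdn}{Q^{(d,n)}}

\title{Path lifting for quivers of higher-dimensional triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Williams proved that a triangulation of a $2d$-dimensional cyclic polytope is free of interior $(d+1)$-simplices exactly when its quiver is acyclic, and exactly when this quiver is a cut quiver of type $A$. We give a short proof based on a dichotomy. In the absence of interior $(d+1)$-simplices, if a vertex of an internal $d$-simplex has room to advance, then the triangulation contains either the simplex in which this vertex advances by one, or the simplex in which all the other vertices retreat by one. This lets us lift paths from the type $A$ quiver to the triangulation, and the cut is read off from the lift. We also give a short proof of Williams's criterion for the existence of a bistellar flip.
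\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The purpose of this paper is to give simpler proofs of two theorems of Williams \cite{w21,w23} on the quivers of triangulations of even-dimensional cyclic polytopes.

The model for these theorems is the cluster algebra of type $A_n$ \cite{fz,ccs}. Its clusters are the triangulations of an $(n+3)$-gon, and each has a quiver whose vertices are the diagonals. The quiver is acyclic precisely when no triangle is bounded by three diagonals, and it is then an orientation of the $A_n$ diagram.

Oppermann and Thomas \cite{ot} extended this model to Iyama's higher Auslander algebras \cite{iy}. The polygon becomes the cyclic polytope $C(n+2d+1,2d)$, and the diagonals become its internal $d$-simplices, or \emph{$d$-arcs}. The role of the orientations of $A_n$ passes to the \emph{cut quivers} of Iyama and Oppermann \cite{io}, which are obtained by deleting suitable arrows from a quiver $\qdn$. Williams's first theorem is the following.

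\begin{introthm}[{\cite[Theorem 3.9]{w21}}; Theorem~\ref{thm:main} below]\label{thm:A}
For a triangulation of $C(n+2d+1,2d)$, the following are equivalent: it has no interior $(d+1)$-simplex; its quiver is a cut quiver of $\qdn$; its quiver is acyclic.
\end{introthm}

The difficulty lies in producing the cut. The proof in \cite{w21} first describes the arrows for an arbitrary triangulation. It then lifts the quiver to an infinite one, proves acyclicity using closure under switching of consecutive arrows, and passes from switching to convexity and from convexity to slices. Finally, it invokes the correspondence between slices and cuts \cite[Theorem 5.24]{io}.

We work in the opposite direction, lifting $\qdn$ to the triangulation. The gaps between the vertices of a $d$-arc determine a vertex of $\qdn$. One local statement, Lemma~\ref{lem:dichotomy}, shows that each arrow leaving this vertex lifts in one of two ways, and that every $(d+1)$-cycle lifts to a closed path which uses the second way exactly once. The arrows which lift in the second way form the cut. The same lemma identifies the remaining arrows with those of the triangulation. We need neither switching, convexity, slices, nor the general description of the arrows.

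For $d>1$, a $d$-arc need not be \emph{mutable}, that is, removable by a bistellar flip. Williams's second theorem detects the mutable $d$-arcs using certain paths in the quiver.

\begin{introthm}[{\cite[Theorem 4.10]{w21}}; Theorem~\ref{thm:retro} below]\label{thm:B}
In any triangulation of $C(n+2d+1,2d)$, the mutable $d$-arcs are exactly those lying in the middle of no maximal retrograde path.
\end{introthm}

The original proof depends on the connectedness of the subquiver of $d$-arcs crossing a given one. Ours exhibits the simplices of the flip directly.

Several ideas are borrowed. Lemma~\ref{lem:simplex} is a rotated form of \cite[Proposition 2.13]{ot}, and is also the starting point of \cite{w21}. The way we splice together an interior simplex in Lemma~\ref{lem:dichotomy} comes from the proof of \cite[Lemma 3.11]{w21}, and the cycle attached to an interior simplex is that of \cite[Proposition 3.15]{w21}. Lemma~\ref{lem:tokens} says that $\qdn$ becomes simply connected when its $(d+1)$-cycles are filled in. We claim no novelty for this: properties of this kind are familiar in the theory of cuts, see \cite[Section 5]{io}, \cite[Section 8]{hi} and the height functions of \cite{dg}. Our contribution is the dichotomy and its use as a lifting property. All the lemmas are proved here, and from the literature we assume only the basic facts about cyclic polytopes in Section~\ref{sect:polytopes}. We know of no earlier proofs of the two theorems besides Williams's. Our comparisons refer to the preprint \cite{w21}, rather than to the journal version \cite{w23}.

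Section~\ref{sect:back} fixes notation and recalls these facts. Theorem~\ref{thm:A} is proved in Section~\ref{sect:main}, and Theorem~\ref{thm:B} in Section~\ref{sect:mut}.

\section{Background}\label{sect:back}

\subsection{Conventions}

Fix $d,n\geqslant 1$ and put $m=n+2d+1$. We identify $\{1,\dots,m\}$ with $\Z/m\Z$, so that $m$ and $1$ are consecutive. Paths in quivers are directed and may have length zero. A \emph{cycle} is a closed path of positive length.

\subsection{Triangulations of cyclic polytopes}\label{sect:polytopes}

The \emph{cyclic polytope} $C(m,2d)$ is the convex hull of the points $p_t=(t,t^2,\dots,t^{2d})$ for $t=1,\dots,m$. A \emph{triangulation} $\T$ is a geometric simplicial complex on these points whose union is $C(m,2d)$. We identify simplices with subsets of $\Z/m\Z$.

A \emph{$d$-arc} is a $d$-simplex with no two consecutive vertices. A $(d+1)$-simplex of $\T$ is \emph{interior} if all its facets are $d$-arcs; this holds whenever it has no two consecutive vertices. Two $d$-simplices \emph{intertwine} if they are disjoint and their vertices alternate around $\Z/m\Z$. We use three facts.
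\begin{enumerate}
\item[(F1)] Any $2d+1$ of the points $p_t$ are affinely independent, and in the affine dependence among any $2d+2$ of them the signs alternate \cite[Lemma 2.7]{ot}. In particular, no two $d$-simplices of $\T$ intertwine.
\item[(F2)] The relative interior of a $d$-arc lies in the interior of $C(m,2d)$. All other $d$-simplices lie in the boundary \cite[Lemma 2.1]{ot}.
\item[(F3)] Every triangulation has exactly $\binom{n+d-1}{d}$ $d$-arcs \cite[Theorem 2.3]{ot}. (The number $\binom{n+d}{d}$ stated there includes $\binom{n+d-1}{d-1}$ boundary simplices containing both $1$ and $m$.)
\end{enumerate}

Suppose that $X$ and $Y$ intertwine and that $\T$ contains $(X\cup Y)\setminus\{v\}$ for every $v\in Y$. The \emph{bistellar flip} at $X$ replaces these $2d$-simplices by the simplices $(X\cup Y)\setminus\{v\}$ with $v\in X$. The result is a triangulation whose $d$-arcs are those of $\T$, with $Y$ in place of $X$; see \cite[Section 4]{ot}. We call $X$ \emph{mutable} if such a $Y$ exists.

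As in \cite[Section 6]{ot}, it is convenient to unroll $\Z/m\Z$. Let $\lI$ be the set of integer sequences $A=(a_i)_{i\in\Z}$ with
\[
a_{i+1}\geqslant a_i+2 \quad\text{and}\quad a_{i+d+1}=a_i+m \qquad\text{for all } i.
\]
The terms of a sequence are always denoted by the corresponding lower case letter. Reducing the terms of $A$ modulo $m$ gives a $d$-arc $\pi(A)$, of which $A$ is a \emph{lift}. The lifts of a $d$-arc form one orbit of the shift $\sigma\colon(a_i)\mapsto(a_{i+1})$. We write $\lT$ for the set of lifts of $d$-arcs of $\T$. The \emph{$i$-th gap} of $A$ is the open interval $(a_i,a_{i+1})$, or its image in $\Z/m\Z$. Thus a $d$-arc intertwines $\pi(A)$ if and only if it has a lift $B$ with $a_i<b_i<a_{i+1}$ for all $i$.

Sequences are compared termwise, and $[A,B]=\{W\in\lI\mid A\leqslant W\leqslant B\}$. Let $E_i$ be the sequence equal to $1$ at the indices congruent to $i$ modulo $d+1$, and to $0$ elsewhere. Put $\one=E_0+\dots+E_d$.

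\subsection{Cuts}

The vertices of the quiver $\qdn$ are the tuples $x=(x_0,\dots,x_d)$ of non-negative integers with sum $n-1$. We picture $x$ as a placement of $n-1$ identical tokens on the \emph{sites} $\Z/(d+1)\Z$. If $x_i>0$, there is an arrow \emph{of type $i$} starting at $x$, which moves one token from site $i$ to site $i-1$. This is the quiver of \cite{io,w21}, with the coordinates listed in reverse order.

The quiver $\qdn$ has $\binom{n+d-1}{d}$ vertices, and there is a path from any vertex to any other. Along a cycle each site gains as many tokens as it loses, so all types occur equally often. In particular, a $(d+1)$-cycle has one arrow of each type. A \emph{cut} is a set $C$ of arrows meeting every $(d+1)$-cycle exactly once. Deleting these arrows gives the \emph{cut quiver} $\qdn_C$.

The \emph{gap vector} of $A\in\lI$ is
\[
\gamma(A)=(a_1-a_0-2,\ a_2-a_1-2,\ \dots,\ a_{d+1}-a_d-2).
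\]
It is a vertex of $\qdn$, and $\gamma(A+\one)=\gamma(A)$. We have $A+E_i\in\lI$ if and only if an arrow of type $i$ starts at $\gamma(A)$, and that arrow then ends at $\gamma(A+E_i)$.

\section{Triangulations without interior \texorpdfstring{$(d+1)$}{(d+1)}-simplices}\label{sect:main}

\subsection{The quiver of a triangulation}

We begin with the definition and with two lemmas valid for every triangulation $\T$ of $C(m,2d)$.

\begin{definition}[{\cite[Definition 3.1]{w21}}]\label{def:quiver}
For $d$-arcs $X$ and $Y$, write $X\Rightarrow Y$ if $\{v-1\mid v\in X\}$ intertwines $Y$. The quiver $Q(\T)$ has the $d$-arcs of $\T$ as its vertices. It has an arrow $X\to Y$ when $X\neq Y$, $X\Rightarrow Y$, and no third $d$-arc $X'$ of $\T$ satisfies $X\Rightarrow X'\Rightarrow Y$.
\end{definition}

For $A,B\in\lI$, write $A\preceq B$ if $a_i\leqslant b_i\leqslant a_{i+1}-2$ for all $i$. Then $\pi(A)\Rightarrow Y$ if and only if $Y$ has a lift $B$ with $A\preceq B$. Note that $A\preceq A+rE_i$ whenever $r\geqslant0$ and both sequences lie in $\lI$.

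\begin{lemma}\label{lem:arrows}
Let $A,B\in\lT$ be distinct, with $A\preceq B$. Then $\pi(A)\to\pi(B)$ is an arrow of $Q(\T)$ if and only if $[A,B]\cap\lT=\{A,B\}$.
\end{lemma}
\begin{proof}
If $A\preceq W$, then $w_j$ is the only term of $W$ in $[a_j,a_{j+1})$, so $W$ is determined by $\pi(W)$. Every $W\in[A,B]$ satisfies $A\preceq W\preceq B$. Hence $\pi(A)\neq\pi(B)$, and a third element of $[A,B]\cap\lT$ rules out the arrow.

Conversely, suppose there is no arrow. Then $A\preceq W\preceq B'$ for some $W\in\lT\setminus\{A,B\}$ and some lift $B'$ of $\pi(B)$. As $\pi(W)$ and $\pi(B')$ do not intertwine, $b'_j=w_j$ for some $j$. So $b'_j$ is a term of $B$ in $[a_j,a_{j+1})$, which forces $b'_j=b_j$ and thus $B'=B$. Therefore $W\in[A,B]$.
\end{proof}

\begin{lemma}\label{lem:simplex}
Let $A\in\lT$ and $j\in\Z$. Some $2d$-simplex of $\T$ consists of $\pi(A)$ together with one vertex from each of the $d$ gaps of $A$ other than the $j$-th.
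\end{lemma}
\begin{proof}
Choose a vertex $v$ in the $j$-th gap, and let $c$ be the barycentre of $\pi(A)$. By (F2), for small $\varepsilon>0$ the point $q=c+\varepsilon(c-p_v)$ lies in a $2d$-simplex $F$ of $\T$. If $\varepsilon$ is small enough, $F$ also contains $c$, and so has $\pi(A)$ as a face. Write $q$ as a convex combination of the vertices of $F$. Then
\[
q+\varepsilon p_v-(1+\varepsilon)c=0
\]
is an affine dependence on $F\cup\{v\}$ in which $v$ has a positive coefficient and only vertices of $\pi(A)$ have negative coefficients. By (F1), it involves $2d+2$ points with alternating signs. So the points of $F\cup\{v\}$ outside $\pi(A)$ lie one in each gap, and $v\notin F$.
\end{proof}

\subsection{Quiver description}

We can now turn to the main theorem.

\begin{theorem}\label{thm:main}
For a triangulation $\T$ of $C(m,2d)$, the following are equivalent.
\begin{enumerate}
\item $\T$ has no interior $(d+1)$-simplex.
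\item $Q(\T)\cong\qdn_C$ for some cut $C$.
\item $Q(\T)$ has no cycle.
\end{enumerate}
\end{theorem}

The proof uses one lemma about $\T$ and one about $\qdn$. The first is the dichotomy, and is the only place where we draw on hypothesis (1).

\begin{lemma}\label{lem:dichotomy}
Suppose that $\T$ has no interior $(d+1)$-simplex. If $A\in\lT$ and $A+E_i\in\lI$, then
\[
A+E_i\in\lT \qquad\text{or}\qquad [A+E_i-\one,\,A]\subseteq\lT.
\]
\end{lemma}
\begin{proof}
After shifting indices, we may take $i=0$. By Lemma~\ref{lem:simplex}, $\T$ has a simplex $F$ with vertices
\[
a_0<v_1<a_1<\dots<v_d<a_d,
\]
read modulo $m$. If $v_1=a_0+1$, then $\pi(A+E_0)$ is a face of $F$, and we are done. So assume $v_1\geqslant a_0+2$. If $v_k\leqslant a_k-2$ for some $k$, then the face
\[
\{a_0,\ v_1,\dots,v_k,\ a_k,\dots,a_d\}
\]
of $F$ has $d+2$ vertices, no two of them consecutive, contrary to hypothesis. Hence $v_k=a_k-1$ for all $k$. Then $\pi(B)$ is a face of $F$ for every $B\in[A+E_0-\one,A]$.
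\end{proof}

\begin{lemma}\label{lem:tokens}
Attach a set $M_x$ to each vertex $x$ of $\qdn$, and a map $\varphi_\alpha\colon M_x\to M_y$ to each arrow $\alpha\colon x\to y$. Suppose that the composite around every $(d+1)$-cycle, from any starting vertex, is the identity. Then the composite along any path depends only on the endpoints of the path.
\end{lemma}
\begin{proof}
Any arrow extends to a $(d+1)$-cycle by carrying its token the rest of the way round. So every $\varphi_\alpha$ is a bijection.

Number the tokens, and regard a path as a sequence of moves of numbered tokens. Interchanging two consecutive moves of different tokens does not alter the composite. Indeed, if the two tokens start on the same site, the path is unchanged. If they start on sites $i\neq j$, then carrying the first on to $j$ and the second on to $i$ completes both orders to $(d+1)$-cycles by one and the same path, whose bijection we may cancel.

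Let $o$ be the vertex with all tokens on site $0$. Reorder a closed path at $o$ so that each token makes all its moves consecutively. Since each token starts and ends on site $0$, the path becomes a concatenation of $(d+1)$-cycles, and its composite is the identity. Finally, two paths from $x$ to $y$ extend to closed paths at $o$ by the same paths from $o$ to $x$ and from $y$ to $o$. Cancelling bijections gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
$(1)\Rightarrow(2)$. Put $M_x=\{A\in\lT\mid\gamma(A)=x\}$. For an arrow $\alpha\colon x\to y$ of type $i$ and $A\in M_x$, set
\[
\varphi_\alpha(A)=
\begin{cases}
A+E_i & \text{if } A+E_i\in\lT,\\
A+E_i-\one & \text{otherwise.}
\end{cases}
\]
This lies in $M_y$ by Lemma~\ref{lem:dichotomy}. We call $A\mapsto\varphi_\alpha(A)$ a \emph{step}, and in the second case a \emph{drop}.

\smallskip\noindent\emph{Lifting cycles.}
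Follow a $(d+1)$-cycle by steps, starting from $A$. Each type occurs once. If there were no drop, we would arrive at $A+\one\in\lT$, although $\pi(A+\one)$ intertwines $\pi(A)$. So there is a first drop, say from $B$ to $B+E_i-\one$. Adding distinct $E_j$ with $j\neq i$ along the rest of the cycle keeps us in $[B+E_i-\one,B]$, which lies in $\lT$ by Lemma~\ref{lem:dichotomy}. Thus there is exactly one drop, and we arrive at $A+\one-\one=A$.

Lemma~\ref{lem:tokens} therefore applies. Fix $A_0\in\lT$, and let $s(x)\in M_x$ be the result of following any path from $\gamma(A_0)$ to $x$, starting at $A_0$. Then $\varphi_\alpha(s(x))=s(y)$ for every arrow $\alpha\colon x\to y$. Let $C$ be the set of arrows for which this step is a drop. By the previous paragraph, $C$ is a cut. We show that $\pi s$ is an isomorphism from $\qdn_C$ to $Q(\T)$.

\smallskip\noindent\emph{Vertices.}
The map $s$ is injective, since $\gamma s(x)=x$. Its image $S$ is the set of sequences reachable by steps from any one element of $S$. The shift $\sigma$ takes steps to steps. So if $A$ and $\sigma^kA$ both lie in $S$, then $\sigma^kS=S$, and $k=0$ because $S$ is finite. Hence $\pi s$ is injective, and it is bijective by (F3).

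\smallskip\noindent\emph{Arrows.}
Let $A=s(x)$. The arrows of $\qdn_C$ starting at $x$ correspond to the types $i$ with $A+E_i\in\lT$, and $s$ sends their heads to the sequences $A+E_i$. Each gives an arrow $\pi(A)\to\pi(A+E_i)$ by Lemma~\ref{lem:arrows}. Conversely, consider an arrow $\pi(A)\to\pi(B)$ with $A\preceq B$, and choose $i$ with $a_i<b_i$. Then $A+E_i\in[A,B]$. The sequence $W=A+E_i-\one$ satisfies $w_k<b_k<w_{k+1}$ for all $k$, so $W\notin\lT$ by (F1). Lemma~\ref{lem:dichotomy} now gives $A+E_i\in\lT$, and Lemma~\ref{lem:arrows} gives $B=A+E_i$.

\medskip
$(2)\Rightarrow(3)$. Apply Lemma~\ref{lem:tokens} with $M_x=\Z$, letting $\varphi_\alpha$ subtract $d$ if $\alpha\in C$ and add $1$ otherwise. A cycle of $\qdn_C$ would add a positive number, whereas a path of length zero adds nothing.

\medskip
$(3)\Rightarrow(1)$. Suppose that $V$ is an interior $(d+1)$-simplex, with vertices $v_j$, $j\in\Z/(d+2)\Z$, in cyclic order. The $d$-arcs $V\setminus\{v_{j+1}\}$ and $V\setminus\{v_j\}$ have lifts of the form $A$ and $A+rE_i$ with $r>0$. By Lemma~\ref{lem:arrows}, the elements of $\lT$ between these lifts, taken in increasing order, give a path from the first $d$-arc to the second. These $d+2$ paths join up to form a cycle.
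\end{proof}

\begin{example}
Figure~\ref{fig:lift} shows the construction for the triangulation of $C(8,4)$ with $2$-arcs $136$, $137$, $146$, $147$, $157$, $246$. We record a lift $A$ by $a_0a_1a_2$ and write $\gamma(A)$ below it. For instance, $147+E_0=247$ is missing from the triangulation, so the arrow of type $0$ drops from $147$ to $136$. The dashed arrows are the drops, and the solid arrows form $Q(\T)$.
\end{example}

\begin{figure}[ht]
\caption{Lifting $Q^{(2,3)}$ to a triangulation of $C(8,4)$}\label{fig:lift}
\[
\begin{tikzpicture}[xscale=1.6,yscale=1.45,every node/.style={align=center}]
\node (246) at (0,0) {$246$\\[-2pt]$\scriptstyle(0,0,2)$};
\node (136) at (1,1) {$136$\\[-2pt]$\scriptstyle(0,1,1)$};
\node (137) at (2,2) {$137$\\[-2pt]$\scriptstyle(0,2,0)$};
\node (146) at (2,0) {$146$\\[-2pt]$\scriptstyle(1,0,1)$};
\node (147) at (3,1) {$147$\\[-2pt]$\scriptstyle(1,1,0)$};
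\node (157) at (4,0) {$157$\\[-2pt]$\scriptstyle(2,0,0)$};
\draw[->] (136) -- (137);
\draw[->] (137) -- (147);
\draw[->] (147) -- (157);
\draw[->] (136) -- (146);
\draw[->] (146) -- (147);
\draw[->] (146) -- (246);
\draw[->,dashed] (246) -- (136);
\draw[->,dashed] (147) -- (136);
\draw[->,dashed] (157) -- (146);
\end{tikzpicture}
\]
\end{figure}

\begin{remark}
Although we did not need slices, the proof produces one. Make $\lI$ into a quiver with arrows $B\to B+E_i$, and write each $B\in\lI$ as $s(\gamma(B))+h(B)\one$. The integer $h$ weakly increases along arrows, and its zero set is $S$. So $S$ meets each orbit of $B\mapsto B+\one$ once and contains every path between two of its elements. This is the definition of a slice \cite[Definition 5.20]{io}.

In \cite[Corollary 3.14]{w21}, the second property is deduced from connectedness and closure under switching two consecutive arrows. As stated in that preprint, the deduction needs a further hypothesis. Take $d=2$ and $A$ with large gaps, and add in turn
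\[
E_0,\ E_0,\ -E_1,\ E_2,\ E_2,\ -E_0,\ E_1,\ E_1,\ -E_2.
\]
The ten sequences visited span a connected full subquiver in which composable arrows always have the same type, so that there is nothing to switch. It contains $A$ and $A+\one$, but no path between them. Our argument does not use this step.
\end{remark}

\section{A combinatorial criterion for mutation}\label{sect:mut}

In this section $\T$ is again an arbitrary triangulation of $C(m,2d)$. We need only Lemmas~\ref{lem:arrows} and~\ref{lem:simplex}.

\begin{definition}[{\cite[Definition 4.3]{w21}}]
Two consecutive arrows of $Q(\T)$ are \emph{retrograde} if they can be written as $\pi(Z)\to\pi(A)\to\pi(B)$, where
\[
Z=A-rE_{i+1},\qquad B=A+tE_i,\qquad r,t>0,\qquad b_i<z_{i+1}.
\]
A path is \emph{retrograde} if each pair of consecutive arrows in it is. The vertices at which two such arrows meet are \emph{in the middle} of the path. A retrograde path is \emph{maximal} if it lies in no longer one.
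\end{definition}

A retrograde path with $d+1$ arrows would raise every term of a lift once, leaving it below the original value of the next term. Its endpoints would then intertwine, contrary to (F1). Hence every retrograde path extends to a maximal one, and it suffices to consider retrograde pairs of arrows.

\begin{theorem}\label{thm:retro}
A $d$-arc $X$ of $\T$ is mutable if and only if it lies in the middle of no maximal retrograde path of $Q(\T)$.
\end{theorem}
\begin{proof}
Fix a lift $A$ of $X$. Suppose first that a flip replaces $X$ by $Y$, and take the lift $W$ of $Y$ with $a_k<w_k<a_{k+1}$ for all $k$. Let $\pi(Z)\to\pi(A)\to\pi(B)$ be retrograde, with $i$ as in the definition. If $b_i<w_i$, then $Y$ intertwines $\pi(B)$. Otherwise $w_i\leqslant b_i<z_{i+1}$, and $Y$ intertwines $\pi(Z)$. Both are impossible, since all three $d$-arcs belong to the flipped triangulation.

Conversely, suppose that no retrograde pair of arrows meets at $X$. By Lemma~\ref{lem:simplex}, the $i$-th gap contains a vertex $v$ such that $X\cup\{v\}$ is a face of $\T$. We claim that $v$ is unique. If $v<v'$ are two such vertices in $(a_i,a_{i+1})$, then $v\leqslant a_{i+1}-2$ and $v'\geqslant a_i+2$. So $\lT$ contains both
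\[
A+(v-a_i)E_i \qquad\text{and}\qquad A-(a_{i+1}-v')E_{i+1}.
\]
Take the least $t>0$ with $B=A+tE_i\in\lT$, and the least $r>0$ with $Z=A-rE_{i+1}\in\lT$. Lemma~\ref{lem:arrows} gives arrows $\pi(Z)\to\pi(A)\to\pi(B)$, and these are retrograde because $b_i\leqslant v<v'\leqslant z_{i+1}$. This proves the claim.

Let $Y$ consist of these $d+1$ vertices, one from each gap, so that $Y$ intertwines $X$. By uniqueness, the simplices supplied by Lemma~\ref{lem:simplex} are precisely the $(X\cup Y)\setminus\{v\}$ with $v\in Y$. Hence $X$ is mutable.
\end{proof}

\end{document}
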